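\documentclass[preprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Transport in Floquet-Bloch bands of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that arbitrarily weak amplitude modulation of a sinusoidal optical lattice can give the ground band any dispersion allowed by inversion symmetry, to any accuracy and at any lattice depth. Pairs of chirped tones hold each quasimomentum in an excited band for a chosen fraction of the drive period, and this fraction sets the group velocity. The resulting band can be flat, inverted, or wider than the lattice is deep. Keeping all bands and all multiphoton processes, we prove that atoms in a uniform force or a harmonic trap follow the semiclassical equations of the designed band. Position-space Bloch oscillations can therefore trace any even periodic curve. At relative modulation amplitude $\alpha$, the drive period need exceed $\alpha^{-2}$ only by an arbitrarily slowly growing factor. A bound valid for every weak waveform shows that no period of smaller order can reshape the velocity profile.
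\end{abstract}
\maketitle

Periodic driving makes the band structure of a crystal, and with it the transport of matter and energy, a subject of design~\cite{Holthaus,Eckardt}. Optical lattices have been used to steer wave packets with modulation pulses~\cite{Pedersen}, to read a static band from position-space Bloch oscillations~\cite{Geiger}, to tune single gaps with two tones~\cite{Sandholzer}, and to build trapped interferometers from hybridized bands~\cite{Chai}. Fujiwara \emph{et al.}~\cite{Fujiwara} showed that one tone of amplitude modulation joins pieces of two static bands into a Floquet-Bloch band, that this band governs transport, and that a trajectory under constant force is a picture of it. Freer shapes have been proposed in reduced models, by modulation-induced hopping in a Wannier-Stark ladder~\cite{Garreau}, by numerical optimization near a Dirac point~\cite{Castro}, and by high-order flattening of a driven Dirac band~\cite{Bloch}. It has remained unclear which bands can be made in the full lattice, where unwanted resonances with higher bands restrict the design~\cite{Chai}.

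Here we determine the velocity profiles that weak amplitude modulation can produce. With a weak tone of fixed frequency, the velocity away from the avoided crossings is that of a static band. Sweeping the crossings across the Brillouin zone within each period mixes the static velocities in any proportion, and we find that every smooth odd profile can be approached in this way. We prove the mapping to quasi-static transport and the imaging law of Ref.~\cite{Fujiwara} for all of these bands. We also prove that the symmetry restriction and the scaling of the period are both necessary.

Our setting is the noninteracting Hamiltonian of Ref.~\cite{Fujiwara} with a general waveform. With $\hbar=1$, energies in recoil units and lengths in units of $1/k_L$,
\begin{equation}
H(t)=H_0+u(t)W+U(\epsilon x),\qquad H_0=p^2-\tfrac12V_0W,\qquad W=\cos2x .
\label{H}
\end{equation}
The lattice depth is $V_0-2u(t)$, with $V_0>0$ fixed, so $\alpha=2\max|u|/V_0$. The external potential $U(X)$ is linear or a confining quadratic, and $f=-U'$. The static bands $E_j(q)$, $j\ge0$, have Bloch states $|j\rangle$, projectors $P_j$, velocities $v_j=E_j'$ and transition frequencies $\omega_{jk}=E_k-E_j$, on the zone $-1\le q\le1$.

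We call $E(q)$ a \emph{target} if it is smooth, even and 2-periodic, and if $E'=v_0$ in some neighborhoods of $q=0$ and $q=1$. The derivative of any even 2-periodic $C^1$ function vanishes at these two points, so every such function is a $C^1$ limit of targets. Below, $c$ and $C$ are positive constants that may depend on the target and on $V_0$, but not on the parameters $a$, $\Lambda$ and $\epsilon$.

Our first result is that every target can be synthesized. \emph{For all sufficiently large $\Lambda$ and all $0<a\le\Lambda^{-15}$, the smooth waveform of Eq.~(\ref{u}) has amplitude $|u|\le Ca$ and period $T=\Lambda/a^2$, and for each real $\lambda$ it gives}
\begin{equation}
\int\big(1-|z|^2\big)\,dq\le\frac C\Lambda,\qquad
\int\Big|\overline{z(q)}\,z(q+\lambda/T)-e^{-i\lambda E'(q)}\Big|\,dq\le\frac{C_\lambda}{\sqrt\Lambda}.
\label{band}
\end{equation}
Here $z(q)=\langle0|S(q)|0\rangle$, and $S$ is the one-period propagator at $U=0$. The first bound says that the ground-band states are approximate Floquet states. The second says that their quasienergy $-T^{-1}\arg z$ has slope $E'$. The bandwidth does not shrink as the modulation is weakened.

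Our central result is that this band governs transport. For a smooth, compactly supported function $g(X,q)=\sum_mg_m(X)e^{i\pi mq}$, the operator $\hat g=\sum_mg_m(\epsilon x)e^{i\pi mq}P_0$ measures the phase-space distribution of the ground-band atoms. Let $\Phi_\tau$ be the flow of
\begin{equation}
dX/d\tau=E'(q),\qquad dq/d\tau=f(X).
\label{flow}
\end{equation}
\emph{Let $\delta=\epsilon T\le1$, and let the initial density matrix obey $\|\rho(0)\|\le K\epsilon$. Then the same waveform gives, for all $n$ with $n\delta\le\tau_0$,}
\begin{equation}
\Big|\Tr\rho(nT)\,\hat g-\Tr\rho(0)\,\widehat{g\circ\Phi_{n\delta}}\Big|\le C\Big(\delta+\frac1{\Lambda\delta}\Big),
\label{egorov}
\end{equation}
\emph{where $C$ depends also on $U$, $g$, $K$ and $\tau_0$.} The hypothesis on $\rho$ means that the phase-space density is bounded. The waveform does not depend on the force or the trap. The choice $\Lambda=a^{-1/15}$, $\delta=\Lambda^{-1/2}$ makes the error $O(a^{1/30})$. The bound requires a force that is weak but not too weak, as one expects for a Floquet spectrum with dense avoided crossings~\cite{Hone}.

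In a uniform force the result extends to a pure condensate. \emph{Take $U(\epsilon x)=-Fx$ with $\epsilon=F$, and any fixed ground-band wave packet. Let $\delta\to0$ and $\Lambda\delta\to\infty$, with $t=nT$ and $Ft$ tending to a finite limit. Then the joint distribution of $Fx$ and $q$ converges to that of}
\begin{equation}
Fx=E(q_0+Ft)-E(q_0),\qquad q=q_0+Ft,
\label{image}
\end{equation}
\emph{where $q_0$ has the initial quasimomentum distribution.} This is the imaging law of Ref.~\cite{Fujiwara}, now for a curve of our choosing. If an even periodic $C^2$ function is approximated by targets in $C^1$, the flows (\ref{flow}) converge by Gronwall's inequality. Thus $E\approx0$ halts the cloud even in a shallow lattice, $E\approx-E_0$ reverses its Bloch oscillation, and $E\approx NE_0$ magnifies the oscillation by any factor $N$.

The construction starts from the static lattice. All of its gaps are open~\cite{Magnus}. Hence the $E_j$ are simple, analytic and even, $v_j$ has sign $(-1)^j$ on $(0,1)$, and $|v_j|\ge c_j|\sin\pi q|$. The free momenta are $p_j=j+q$ for even $j$ and $p_j=j+1-q$ for odd $j$. In a complex neighborhood of any compact subset of $(0,1)$, the level $p_j^2$ is at least $cj$ from all others. Analytic perturbation theory~\cite{Kato} and Cauchy's estimate then give, on such subsets,
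\begin{equation}
E_j=p_j^2+O(1)
\label{free}
\end{equation}
uniformly in $j$, with bounded $q$ derivatives of the remainder.

We also need every transition to be allowed and to have a monotone frequency. For $j<k$ and $0<q<1$,
\begin{equation}
W_{jk}\ne0,\qquad \omega_{jk}'=\frac{v_k}{\frac12+\Gamma},\qquad0<\Gamma\le\frac{\omega_{jk}}8 .
\label{select}
\end{equation}
To see this, put $\omega=\omega_{jk}$, $\bar E=(E_j+E_k)/2$ and $Q=-\frac12V_0\cos2x-\bar E$. The product $y=\bar\psi_j\psi_k$ of the two Bloch waves obeys the classical equation $y''''=(4Qy'+2Q'y)'-\omega^2y$, with primes here denoting $x$ derivatives. Its cosine coefficients $c_n=\langle j|\cos2nx|k\rangle$ therefore satisfy $c_0=0$ and
\begin{equation}
\Big(16n^3+\frac{\omega^2}n-16n\bar E\Big)c_n=2V_0\big[(2n-1)c_{n-1}+(2n+1)c_{n+1}\big],\qquad n\ge1.
\end{equation}
If $c_1=0$, all $c_n$ vanish and $y(0)=0$. This is impossible, because a Bloch wave with $0<q<1$ and its conjugate are independent solutions and so have no common zero. The recurrence is a real symmetric system acting on a rapidly decaying sequence. Differentiating it in $q$ and pairing with $\bar c_n$ gives $\bar E'=\Gamma\omega'$, with $\Gamma=(\omega/8)\sum n^{-1}|c_n|^2/\sum n|c_n|^2$. Since $v_k=\bar E'+\omega'/2$, Eq.~(\ref{select}) follows.

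In particular, $\omega_{0k}$ rises or falls together with $E_k$. As the gaps are open, the ranges of the $\omega_{0k}$ are disjoint. A given frequency therefore couples the ground band to at most one band, at one value of $|q|$.

The drive is assembled from shapes in the plane of $q$ and the slow time $s=t/T$. A \emph{lens} consists of a band $l\ge1$, a closed interval $J\subset(0,1)$, and smooth functions $\sigma_1,\sigma_2:J\to(0,1)$ with positive derivatives. The width $w=\sigma_2-\sigma_1$ is positive inside $J$ and has simple zeros at the ends. We call the curves $s=\sigma_i(q)$ \emph{walls} and their two meeting points \emph{vertices}. Each wall carries a tone
\begin{equation}
\nu_i(s)=\omega_{0l}(\gamma_i(s)),\qquad\gamma_i=\sigma_i^{-1},
\end{equation}
which is on for $s\in\sigma_i(J)$. The first tone lifts an atom to band $l$ by adiabatic passage, and the second returns it a time $w(q)T$ later. For a finite set of lenses, with $i$ running over all walls, the waveform is the periodic extension of
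\begin{equation}
u(t)=2a\sum_ie_i(t/T)\cos\theta_i(t),\qquad\dot\theta_i=\nu_i(t/T).
\label{u}
\end{equation}
Each smooth envelope $e_i$ rises from 0 to 1 within a slow time $\eta=\Lambda^{-3}$ at the start of its interval and falls likewise at the end, with $|e_i'|\le C/\eta$.

The intended band index is $b(q,s)=l$ inside a lens or its mirror image under $q\to-q$, and $b=0$ elsewhere. The lenses realize the target if
\begin{equation}
\int_0^1v_{b(q,s)}(q)\,ds=v_0+\sum_{\rm lenses}w\,\omega_{0l}'=E'\qquad(0<q<1).
\label{mean}
\end{equation}
We call them \emph{admissible} if the closed lenses are disjoint and, at each point $(q,s)$ of a closed lens with band $l$, every tone that is on satisfies
\begin{equation}
\nu_i(s)\ne|E_k(q)-E_l(q)|\qquad\text{for all }k\ne0,l .
\label{adm}
\end{equation}
By Eq.~(\ref{select}), the walls and their mirror images are then the only one-photon resonances of the occupied band. The Appendix proves Eqs.~(\ref{band}), (\ref{egorov}) and (\ref{image}) for any admissible set that obeys Eq.~(\ref{mean}).

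Such a set exists for every target. Let $D=E'-v_0$ on $(0,1)$ and $M=1+5\max|D|$. Choose a spacing $h\le1/15$ with $48hM<\min\omega_{01}$, and put $q_n=nh$. Take a smooth partition of unity $\chi_n\ge0$ supported in $|q-q_n|\le2h/3$, and keep only those $n$ with $\chi_nD\not\equiv0$. For small $h$ the corresponding intervals $J_n=[q_n-3h/4,\,q_n+3h/4]$ lie in $(0,1)$. Put $\Theta_n=1-[4(q-q_n)/3h]^2$, which exceeds $1/5$ on the support of $\chi_n$. On each $J_n$ place two lenses, with widths given by
\begin{equation}
w\,\omega_{0l}'=\chi_nD+M\Theta_n\quad(l\text{ even}),\qquad
w\,\omega_{0l}'=-M\Theta_n\quad(l\text{ odd}).
\end{equation}
Both widths are positive inside $J_n$ and have simple zeros at its ends, and Eq.~(\ref{mean}) holds exactly.

Assign the lenses to the four quarters of the period according to the parities of $n$ and $l$. In the quarter starting at $s_0$, set $\sigma_1=s_0+\frac18+(q-q_n)/12h$. By Eq.~(\ref{free}), $|\omega_{0l}'|=2l+O(1)$ and $\omega_{0l}''=O(1)$. So $w\to0$ in $C^1$ as $l\to\infty$, and $\sigma_2'>0$ for large $l$. Lenses in the same quarter occupy disjoint intervals. It remains to choose their bands so that Eq.~(\ref{adm}) holds, and there are three cases.

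First, a lens's own tone might drive $l$ down to a band $0<k<l$. This needs $\omega_{0k}(q)=\omega_{0l}(q)-\nu_i$. Inside the lens $\gamma_2\le q\le\gamma_1$, and $\gamma_1-\gamma_2=12h\,w(\gamma_2)$. For large $l$ the right side is thus at most $48hM<\min\omega_{01}$ in modulus, so there is no resonance.

Second, its own tone might drive $l$ upward. By Eq.~(\ref{free}), this needs $p_k(q)=[p_l(q)^2+p_l(\gamma_i)^2]^{1/2}+O(1/l)$. Both $q$ and $\gamma_i$ are within $1/20$ of $q_n$. Hence $\sqrt2\,p_l(q_n)$ would lie within $(1+\sqrt2)/20+O(1/l)$ of the set $2\mathbb Z\pm q_n$. Because $\sqrt2$ is irrational, infinitely many $l$ of each parity keep this distance above $1/4$. We use only those.

Third, a tone might disturb another lens in the same quarter. Choose the bands one at a time, each new $l'$ sufficiently large compared with every earlier $l$. On its interval, band $l'$ is at least $cl'$ from all other bands, so the earlier tones cannot reach it. Conversely, a tone of the new lens could act on band $l$ only if $p_k(q)=p_{l'}(\gamma)+O(1/l')$, with $q$ and $\gamma$ in disjoint closed subintervals of $(0,1)$. The sets $2\mathbb Z\pm q$ and $2\mathbb Z\pm\gamma$ are then a fixed distance apart, which excludes this for large $l'$. The construction is complete.

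Neither the symmetry of the target nor the long period is an artifact of this design. Inversion symmetry gives $z(-q)=z(q)$ for every waveform, so the second integral in Eq.~(\ref{band}) can tend to zero for all $\lambda$ only if $E'$ is odd. The period is limited by the following bound, proved in the Appendix. \emph{For each compact $\mathcal K\subset(0,1)$ there are $u_0,C>0$ such that every real waveform with $|u|\le u_0$, of any duration $T$, obeys}
\begin{equation}
\int_{\mathcal K}\Big|z(q)-\exp\Big[-i\int_0^T\big(E_0+uW_{00}\big)dt\Big]\Big|^2dq\le C\int_0^Tu^2\,dt .
\label{fluence}
\end{equation}
The phase in brackets has slope $T[v_0+O(\alpha)]$. Therefore, if $T\to\infty$ with $\alpha^2T\to0$, then $\overline{z(q)}\,z(q+\lambda/T)\to e^{-i\lambda v_0(q)}$ in the mean, and only the static velocity profile survives. Equation~(\ref{band}) reaches every target with $\alpha^2T\le C\Lambda$, where $\Lambda$ may diverge as slowly as we please.

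These results connect Floquet band engineering with ensemble control, $q$ being the ensemble parameter. Chirped population transfer has been justified rigorously for finitely many levels when the range of the chosen transition frequency overlaps no other~\cite{Robin,Liang}. We use the same combination of rotating-wave and adiabatic steps. In a lattice the ranges do overlap, and the lenses avoid the overlaps by exciting only a thin moving slice of the zone. Equation~(\ref{egorov}) is a driven counterpart of the semiclassical theorem for isolated static bands~\cite{Panati}, and it complements envelope equations for driven wave packets near a single quasimomentum~\cite{Sagiv}. In contrast to modulation-induced hopping~\cite{Garreau}, no tilt is needed and the bandwidth is independent of the drive amplitude.

The results are asymptotic. The general construction uses high bands with very small couplings, so its constants can be enormous, and we claim no practical parameters for it. Equation~(\ref{band}) holds in the mean over $q$, and Eq.~(\ref{image}) concerns the distribution of positions, apart from a vanishing fraction of atoms. Low bands are the natural place for an experiment. On any closed interval in $(0,1)$ where $|E_k-E_l|\ne\omega_{0l}$ for $l=1,2$ and $k\ne0,l$, two thin lenses with $l=1$ and $l=2$ already produce every sufficiently $C^1$-small smooth change of velocity supported in its interior. Efficient designs for large changes, asymmetric bands made by phase modulation, and the effect of interactions remain open.

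To summarize, weak amplitude modulation of a sinusoidal lattice can approach every inversion-symmetric band shape, with a period of optimal order up to an arbitrarily slowly growing factor. Atoms in a force or a harmonic trap move as the designed band prescribes, and their Bloch oscillations image it.

\section{Appendix}

At fixed $q$, operators act on $\pi$-periodic functions and $p=-i\partial_x+q$. All families $A(q,t)$ below are covariant under $q\to q+2$, so $[x,A]=i\partial_qA$. With $\|\cdot\|_1$ the trace norm, define
\begin{gather*}
LA=\partial_tA+i[H_0+uW,A],\qquad\|A\|_*=\int_0^1\!ds\int\!dq\,\|A\|_1,\\
\mathcal N(A)=\|A\|_*+\|pA\|_*+\|Ap\|_*+\|\partial_qA\|_* .
\end{gather*}
A family is \emph{small} if its $*$-norm is at most $C/\Lambda$. It is \emph{removable} if it equals $LA$ plus a small family, where $A$ vanishes at $t=0$ and $t=T$ and $\mathcal N(A)\le CT$. We first construct a Hermitian family $\Pi$, equal to $P_0$ at $t=0$ and $t=T$, with $\mathcal N(\Pi)\le C$ and the properties
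\begin{gather}
T\,L\Pi,\quad\Pi-P_b,\quad p(\Pi-P_b)\quad\text{are small},\label{P1}\\
\partial_q\Pi,\quad(2p-E')\Pi\quad\text{are removable}.\label{P2}
\end{gather}
We use throughout that $a\le\Lambda^{-15}$, $a^2T=\Lambda$ and $\eta=\Lambda^{-3}$.

\emph{Cutoffs.} Let $\vartheta$ be a smooth bump, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Let $\kappa(q,s)$ vanish within $1/\Lambda$ of the vertices and their mirror images and equal 1 beyond $2/\Lambda$, with $|\nabla\kappa|\le C\Lambda$. While tone $i$ is on, put $\Delta_i=\omega_{0l}(q)-\nu_i(s)$ and $\kappa_i=\kappa\,\vartheta(\Delta_i/\eta)$. Otherwise put $\kappa_i=0$. Finally let $\kappa^j=1_{\{b=j\}}(\kappa-\sum_i\kappa_i)$.

The two tones of a lens differ by at least $c$ times the distance of $s$ from the ends of their interval. So for large $\Lambda$ the $\kappa_i$ are supported in disjoint strips of area $O(\eta)$, on which $e_i=1$ and every other $|\Delta_{i'}|\ge c/\Lambda$. All the cutoffs are smooth. The integral of the modulus of each gradient is $O(1)$, and only $O(1/\Lambda)$ of it comes from the vertex discs. By admissibility and compactness, every one-photon denominator $E_k-E_j\pm\nu_i$ of an occupied band $j$, other than the $\pm\Delta_i$, stays above a fixed constant in modulus on the closure of $\{b=j\}$ and near it.

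\emph{Near a wall.} On the support of $\kappa_i$ choose smooth Bloch states with $W_{l0}>0$, as Eq.~(\ref{select}) allows. Let $P=P_0+P_l$, and let $\bm\Sigma$ be the Pauli matrices in the ordered basis $e^{-i\theta_i}|l\rangle$, $|0\rangle$. Write $uW=aW_{l0}\Sigma_x+aB$, and let $L_r$ be $L$ with $aB$ omitted. Then $L_rP=0$, and for any vector $\bm n(q,s)$,
\[
L_r(\bm n\cdot\bm\Sigma)=(T^{-1}\partial_s\bm n-\bm\Omega\times\bm n)\cdot\bm\Sigma,\qquad\bm\Omega=(2aW_{l0},0,\Delta_i).
\]

To remove $B$, expand $BP$ in terms $e^{\pm i\theta_{i'}}|k\rangle\langle j|$ with $j\in\{0,l\}$, and divide each by $-(E_k-E_j\pm\nu_{i'})$. Call the result $Y$. The two resonant terms are absent from $B$, so $\|Y\|+\|pY\|\le C\Lambda$, and first derivatives in $q$ or $s$ are $O(\Lambda^4)$. By construction, $LY=-iBP+T^{-1}\partial_sY+i[uW,Y]$, where $\partial_s$ acts at fixed phases $\theta_i$. For $A=PAP$ put $\mathcal DA=A+a(YA+AY^\dagger)$. The terms $ia[B,A]$ cancel in $L\mathcal DA$, leaving
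\begin{equation}
\|L\mathcal DA-L_rA\|_1\le C\big(a^2\Lambda\|A\|+a\Lambda\|L_rA\|\big).
\label{dress}
\end{equation}

Let $r=|\bm\Omega|$ and $\bm n_0=\pm\bm\Omega/r$, with the sign for which $(P+\bm n_0\cdot\bm\Sigma)/2$ approaches $P_b$ on both sides of the wall. For $\partial=\partial_q$ or $\partial_s$ define $\bm m_\partial=(\partial\bm n_0\times\bm\Omega)/r^2$, so that $\bm\Omega\times\bm m_\partial=\partial\bm n_0$. Differentiation gives $|\partial\bm n_0|\le Ca/r^2$, $|\bm m_\partial|\le Ca/r^3$ and $|\nabla\bm m_\partial|\le Ca/r^4$. Since $\partial_s\Delta_i\ne0$, integration over the strip yields
\begin{equation}
\iint|\nabla\bm n_0|\le C,\qquad\iint|\bm m_\partial|\le\frac Ca,\qquad\iint|\nabla\bm m_\partial|\le\frac C{a^2}.
\label{ints}
\end{equation}
We take the first superadiabatic projector~\cite{Berry} and dress it:
\[
\Pi_i=\tfrac12\mathcal D\big[P+(\bm n_0+T^{-1}\bm m_{\partial_s})\cdot\bm\Sigma\big].
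\]
Applying $L_r$ to the bracket gives $T^{-2}\partial_s\bm m_{\partial_s}\cdot\bm\Sigma$. By Eqs.~(\ref{dress}) and (\ref{ints}), $T\|\kappa_iL\Pi_i\|_*\le C(1/\Lambda+\Lambda^2\eta)\le C/\Lambda$. Where $|\Delta_i|\ge\eta/2$, we have $\|\Pi_i-P_b\|_1\le C/\Lambda$.

\emph{Away from the walls.} On the support of $\kappa^j$ write $uW=aB$ and $\Psi=|j\rangle+a\Psi_1+a^2\Psi_2$. At frozen $s$, the operator $H_0-E_j-i\partial_t$ multiplies $e^{i\bm N\cdot\bm\theta}|k\rangle$ by $d=E_k-E_j+\bm N\cdot\bm\nu$, for any integer vector $\bm N$. Obtain $\Psi_1$ from $-B|j\rangle$ by dividing each term by its $d$. These denominators are at least $\eta/2$ in modulus. Let $\mu$ be the coefficient of $|j\rangle$ with $\bm N=0$ in $B\Psi_1$. It is the real second-order level shift. Obtain $\Psi_2$ from $\mu|j\rangle-B\Psi_1$ by multiplying each term by $[1-\vartheta(d/\zeta)]/d$, with $\zeta=\Lambda^{-10}$.

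Then $\Psi_1=O(\eta^{-1})$ and $\Psi_2=O(\eta^{-1}\zeta^{-1})$, and their first derivatives in $q$ or $s$ are $O(\eta^{-2})$ and $O(\eta^{-1}\zeta^{-2})$. The same bounds hold after applying $p$, because $d$ grows like $E_k$.

Let $Z$ be the set of $(q,s)$ where some two-photon denominator that occurs has $|d|\le\zeta$. Only finitely many denominators can contribute. For $k\ne j$, Eq.~(\ref{select}) shows that $E_k-E_j$ is monotone on $[0,1]$ with slope at least $c\sin\pi q$ in modulus. Each such denominator thus contributes area $O(\sqrt\zeta)$. For $k=j$ and $\bm N\ne0$, the only small denominator is the beat between the two tones of one lens, which contributes area $O(\zeta)$. The residual $R=(H_0+uW-E_j-a^2\mu-i\partial_t)\Psi$ therefore obeys
\[
T\iint\kappa^j\|R\|\le C\Big(\frac{\Lambda\sqrt\zeta}\eta+\frac{a\Lambda}{\eta\zeta}+\frac a{\eta^2}+\frac{a^2}{\eta\zeta^2}\Big)\le\frac C\Lambda .
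\]
The four terms come from $Z$, from third and fourth order in $a$, and from the slow derivatives of $\Psi_1$ and $\Psi_2$. Put $\Pi^j=|\Psi\rangle\langle\Psi|$. Then $L\Pi^j=i|R\rangle\langle\Psi|+\text{h.c.}$, so $T\kappa^jL\Pi^j$ is small. Moreover $\Pi^j-P_j$, its product with $p$ and its $q$ derivative are all $O(1/\Lambda)$.

\emph{Gluing and correctors.} Set $\Pi=\sum_i\kappa_i\Pi_i+\sum_j\kappa^j\Pi^j$. Outside the vertex discs the cutoffs sum to one, and wherever they vary, the local operators agree with $P_b$ to $O(1/\Lambda)$. Together with the gradient bounds above, this makes the total of the terms containing $\partial_q$ or $\partial_s$ of a cutoff small. The strips and discs have area $O(\Lambda^{-2})$. Equation~(\ref{P1}) follows, and so does
\begin{equation}
\partial_q\Pi=\sum_j\kappa^j\partial_qP_j+\frac12\sum_i\kappa_i\,\partial_q\bm n_0\cdot\bm\Sigma+\text{small},
\label{dq}
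\end{equation}
which also gives $\mathcal N(\Pi)\le C$.

Three correctors prove Eq.~(\ref{P2}). First, let $R_j(q)$ be $\partial_qP_j$ or $2(1-P_j)pP_j$. Both are off-diagonal with respect to $P_j$, so the reduced resolvent gives a smooth finite-rank $C_j$ with $i[H_0,C_j]=R_j$. Take $A=\sum_j\kappa^jC_j$, multiplied by a cutoff in $s$ that vanishes at $s=0,1$ and equals one beyond a distance $1/\Lambda$. This removes $\sum_j\kappa^jR_j$.

Second, $A=-\frac12\mathcal D(\kappa_i\bm m_{\partial_q}\cdot\bm\Sigma)$ removes the $i$th wall term of Eq.~(\ref{dq}). Indeed, by Eqs.~(\ref{dress}) and (\ref{ints}), the remainder has $*$-norm at most $C(1/a^2T+a\Lambda)$, and $\mathcal N(A)\le C/a^2$. Hence $\partial_q\Pi$ is removable.

Third, $(2p-E')\Pi=2(1-P_b)pP_b+(v_b-E')\Pi+\text{small}$, and the first corrector handles the first term. The function $\xi(q,s)=\int_0^s(v_b-E')\,ds'$ is Lipschitz, since the walls are smooth graphs over $q$. It vanishes at $s=0$ and, by Eq.~(\ref{mean}), at $s=1$. So $A=T\xi\Pi$ removes the second term.

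\emph{Proof of Eq.~(\ref{band}).} Let $\psi_q(t)$ evolve from $|0\rangle$ at $U=0$. Put $q'=q+\lambda/T$ and $O=\langle\psi_q|\Pi(q,t)|\psi_{q'}\rangle$. Then
\[
\frac{dO}{ds}=\langle\psi_q|TL\Pi|\psi_{q'}\rangle-i\lambda\langle\psi_q|\Pi\,(2p+\lambda/T)|\psi_{q'}\rangle .
\]
For $\lambda=0$, Eq.~(\ref{P1}) gives $\int|1-O|\,dq\le C/\Lambda$ at all times. This proves the first bound, and shows that the mean of $\|(1-P_b)\psi_q\|^2$ over $(q,s)$ is $O(1/\Lambda)$. Replacing $q$ by $q'$ changes $P_b$ by $O(1/T)$ in the mean. Since $2P_bpP_b=v_bP_b$, we obtain $dO/ds=-i\lambda v_bO$, up to an error of mean modulus $O(\Lambda^{-1/2})$. In a smooth gauge, $O$ starts at $1+O(1/T)$ and ends at $\overline{z(q)}z(q')+O(1/T)$. Integrating and using Eq.~(\ref{mean}) proves the second bound.

\emph{Proof of Eq.~(\ref{egorov}).} For smooth compactly supported $\varphi$ and $\chi$, write $\langle\varphi A\chi\rangle=\Tr[\rho(t)\varphi(\epsilon x)A\chi(\epsilon x)]$. Factor $A=A_1A_2$ with $\|A_{1,2}(q)\|_{\HS}^2=\|A(q)\|_1$. The restriction of $A_1$ to one lattice cell has squared Hilbert-Schmidt norm $\frac12\int\|A\|_1dq$, and likewise for $A_2^\dagger$. The cutoffs cover $O(1/\epsilon)$ cells, and $\|\rho\|\le K\epsilon$ is conserved. Hence
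\begin{equation}
|\langle\varphi A\chi\rangle|\le C\int\|A(q,t)\|_1\,dq .
\label{trace}
\end{equation}
Because $U$ is at most quadratic, the Heisenberg equation is exactly
\begin{align}
\frac d{dt}\langle\varphi A\chi\rangle={}&\langle\varphi(LA)\chi\rangle+2\epsilon\langle\varphi'pA\chi+\varphi Ap\chi'\rangle\nonumber\\
&+\frac\epsilon2\langle f\varphi(\partial_qA)\chi+\varphi(\partial_qA)f\chi\rangle-i\epsilon^2\langle\varphi''A\chi-\varphi A\chi''\rangle .
\label{heis}
\end{align}
It holds first on Schwartz states and then in general, since all operators in it are bounded.

Equations~(\ref{trace}) and (\ref{heis}) have two consequences. If $A$ vanishes at $t=0$ and $t=T$, then $|\int_0^T\langle\varphi(LA)\chi\rangle dt|\le C\delta\mathcal N(A)$. So every removable $R$ satisfies
\begin{equation}
\epsilon\Big|\int_0^T\langle\varphi R\chi\rangle\,dt\Big|\le C(\delta^2+\delta/\Lambda).
\label{remove}
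\end{equation}
Also, for smooth periodic $\beta(q)$, the quantity $\langle\varphi\beta\Pi\chi\rangle$ varies by only $O(\delta+1/\Lambda)$ during one period.

Now integrate Eq.~(\ref{heis}) over a period with $A=\beta\Pi$. Removability survives taking adjoints and multiplying by $\beta$. By Eqs.~(\ref{P2}) and (\ref{remove}), we may replace $2pA$ and $2Ap$ by $E'A$, and $\partial_qA$ by $\beta'\Pi$. We may then evaluate these terms at $t=0$, where $\Pi=P_0$. Choose $\chi=1$ near the support of $\varphi$. A smooth function of $\epsilon x$ commutes with $\beta P_0$ up to $O(\epsilon)$ in norm, and $\epsilon\le1/\Lambda$, so $\chi$ drops out:
\[
\langle\varphi\beta P_0\rangle_T-\langle\varphi\beta P_0\rangle_0=\delta\,\big\langle(\varphi'E'\beta+f\varphi\beta')P_0\big\rangle_0+O(\delta^2+1/\Lambda).
\]
Take $\varphi=g_m$ and $\beta=e^{i\pi mq}$. The error constant involves finitely many derivatives of $g_m$ and grows polynomially in $m$, so we can sum over $m$. Taylor's formula for the flow then gives $\langle\hat g\rangle_T=\langle\widehat{g\circ\Phi_\delta}\rangle_0+O(\delta^2+1/\Lambda)$. The same estimate holds in each period. For $k\delta\le\tau_0$ the functions $g\circ\Phi_{k\delta}$ have uniformly bounded supports and derivatives. Adding at most $\tau_0/\delta$ errors proves Eq.~(\ref{egorov}).

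\emph{Proof of Eq.~(\ref{image}).} By approximation in norm, we may assume that the wave packet has a bounded quasimomentum density. Fix $h>0$, and let $\rho(0)$ be the uniform mixture of its first $\lceil h/F\rceil$ lattice translates. These translates differ by the orthogonal factors $e^{-i\pi nq}$, so Bessel's inequality gives $\|\rho(0)\|\le CF/h$, and Eq.~(\ref{egorov}) applies. The initial distribution tends to the product of the quasimomentum density and the uniform distribution on $0\le X\le\pi h$. In a uniform force, lattice translations commute with the evolution up to a phase. The values of $\langle\hat g\rangle$ in the mixture and in the original packet thus differ by $O(h)$ at all times. Take the stated limit, and then let $h\to0$. The flow (\ref{flow}) with $f=1$ is Eq.~(\ref{image}).

\emph{Proof of Eq.~(\ref{fluence}).} We adapt the use of determinants and a complex spectral parameter from Denisov's work on evolution equations with square-integrable coupling~\cite{Denisov}. We may assume $\mathcal E=\int u^2dt\le1$. It suffices to work in a small complex disc about a point $q_0\in(0,1)$.

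In the plane-wave basis $H_0(q)$ is complex symmetric. By the level separation used for Eq.~(\ref{free}), its analytic eigenvectors, normalized by the bilinear product, differ from plane waves by $O(1/(1+j))$. The band-basis matrix $W(q)$ is therefore real symmetric for real $q$, and differs from the constant free matrix by an analytic, uniformly bounded Hilbert-Schmidt operator. With $y=\im q\ge0$ and $\im A=(A-A^\dagger)/2i$, this gives $\|\im W\|_{\HS}\le Cy$. Truncate to finitely many bands, and write $H$ and $S$ for the truncated Hamiltonian and propagator. No constant below depends on the truncation.

Split the bands into a plus set and a minus set, where the plus set is either $\{0,2,4,\dots\}$ or $\{2,4,\dots\}$. In both cases Eqs.~(\ref{free}) and (\ref{select}) show that every plus velocity exceeds every minus velocity by a fixed amount. In a small enough disc, the values $\im E_j$ of the two sets are then separated by $cy$. The free matrix connects the two sets through a single pair of states, so $W_{+-}$ and $W_{-+}$ have bounded Hilbert-Schmidt norms. Define the analytic function
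\[
G(q)=\det S_{++}\,\exp\Big(i\int_0^T\Tr H_{++}\,dt\Big).
\]

We first bound $G$ from above. Let $\mathcal M=S(t)P_+$, and let $\mathcal Q$ be the orthogonal projector onto its range. Then $\partial_t\log\det(\mathcal M^\dagger\mathcal M)=2\Tr(\mathcal Q\im H)$ and $|\det S_{++}|^2\le\det(\mathcal M^\dagger\mathcal M)$. With $\varsigma^2=\Tr(P_-\mathcal Q)=\frac12\|\mathcal Q-P_+\|_{\HS}^2$,
\[
\log|G|\le\int\Tr[(\mathcal Q-P_+)\im H]\,dt\le y\int\big(-c\varsigma^2+C|u|\varsigma\big)\,dt\le C\mathcal E .
\]

Next fix a point $q_0+iy_0$ inside the upper half-disc. The matrix $\mathcal Z=S_{-+}S_{++}^{-1}$ starts at zero and obeys
\[
i\dot{\mathcal Z}=H_{--}\mathcal Z-\mathcal ZH_{++}+uW_{-+}-u\mathcal ZW_{+-}\mathcal Z .
\]
For small $u_0$, the separation $cy_0$ keeps $\|\mathcal Z\|_{\HS}\le1$ and gives $\partial_t\|\mathcal Z\|_{\HS}\le-c\|\mathcal Z\|_{\HS}+C|u|$. Along the evolution, $\partial_t\log G=-iu\Tr(W_{+-}\mathcal Z)$, so $S_{++}$ stays invertible. Young's inequality gives $|\log G|\le C\mathcal E$ at this point.

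The function $e^{C\mathcal E}-\re G$ is thus nonnegative and harmonic in the upper half-disc, and is $O(\mathcal E)$ at $q_0+iy_0$. Harmonic measure from that point has density bounded below on the middle half of the diameter. There $|G|\le1$ by unitarity, so on this segment
\begin{equation}
\int|1-G|^2dq\le2\int(1-\re G)\,dq\le C\mathcal E .
\label{G}
\end{equation}

Let $G_1$ and $G_2$ belong to the plus sets with and without band 0, and let $\tilde z=S_{00}\exp(i\int H_{00}dt)$. For real $q$, the smallest singular value $s_*$ of the second block $S_{++}$ is at least $|G_2|$. By unitarity, its couplings to band 0 have norm at most $(1-s_*^2)^{1/2}$. The Schur complement formula gives
\[
|G_1-G_2\tilde z|\le|G_2|\,(1-s_*^2)/s_*\le1-|G_2|^2 ,
\]
and the outer inequality is trivial if $G_2=0$. Hence $|1-\tilde z|\le|1-G_1|+3|1-G_2|$, and Eq.~(\ref{G}) proves Eq.~(\ref{fluence}) for the truncated system. Since $W$ is bounded, the truncated propagators converge strongly at each real $q$. Dominated convergence and a finite covering of $\mathcal K$ complete the proof.

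\end{document}
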